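# Recognizing Partial Cubes in Quadratic Time, One Edge Class at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Eppstein's theorem that an $n$-vertex partial cube can be recognized, and embedded isometrically into a hypercube, in $O(n^2)$ time. The algorithm is deterministic and uses only breadth-first search, edge contraction and counting. It needs no bit-level parallelism.

## 1 Introduction

A connected graph is a *partial cube* if its vertices can be assigned bitvectors whose Hamming distances are the distances in the graph. These graphs appear in the work of Graham and Pollak on addressing in networks [10]. They include trees, median graphs, the cell adjacency graphs of hyperplane arrangements, and the graphs of linear extensions of partial orders. See [8, 9, 13] for further examples.

In a partial cube, the edges that change a given coordinate form an *edge class*, and the class of any edge can be found by breadth-first search. There may be a linear number of classes, so finding them one by one takes $O(nm)$ time in a graph with $n$ vertices and $m$ edges. Eppstein [8] reduced the time for recognition and labeling to $O(n^2)$. His algorithm finds many classes in each search by packing their coordinates into machine words. It then verifies the result by maintaining a shortest path tree whose root tours the graph.

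### 1.1 New Results

We prove the same theorem, keeping Eppstein's division into two phases but simplifying both.

- To construct the labels, we find and contract one class at a time. Contracting a class of $t$ edges removes $t$ vertices. If $t\ge m/n$, the search therefore costs $O(n)$ per removed vertex, and $O(n^2)$ in all. Such a class is easy to locate: we show that if a vertex has $j$ neighbors closer to the root of a search, then the class of the edge to any one of them has at least $j$ edges.
- To test the labels, we count, for each pair $v,x$, the neighbors of $v$ that are closer than $v$ to $x$ in Hamming distance. The labels are correct exactly when this count is positive for all $v\ne x$. When $x$ moves along an edge, the count can be updated in constant time.

The proof dispenses with several ingredients of [8]: Winkler's characterization of partial cubes, the $n\log_2 n$ bound on their number of edges, the simultaneous search for several classes, the packed bitvectors and lookup table, and the all-pairs shortest path data structure. We work on a random access machine with $O(\log n)$-bit words, as in [8], but handle each bit of each label separately.

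### 1.2 Related Work

**Recognition.** Djoković [6] and Winkler [14] characterized partial cubes through their edge classes. Aurenhammer and Hagauer [1] and Imrich and Klavžar [11] gave $O(nm)$-time recognition algorithms. Eppstein's [8] is the only earlier proof of the quadratic bound that we know. From it we take the two-phase plan, the contraction of classes already found, and the aim of making $m/n$ units of progress per search. His unit of progress is a class found, while ours is a vertex removed. Updating information along a spanning tree, as our second phase does, is an idea from the shortest path algorithm of Eppstein and Falmagne [9].

**Structural results.** Lemma 1, on contraction, is standard [5, 8, 13]. Lemma 4 restates the characterization of well-graded set families by their fringes, due to Doignon and Falmagne [7]. We prove both here. We have not seen Lemma 2 elsewhere. It has a counterpart for general graphs in the linear-time forest decomposition of Nagamochi and Ibaraki [12], which yields an edge whose ends cannot be separated by fewer than $m/(n-1)$ edges. In partial cubes, ordinary breadth-first search is enough.

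**Nearby problems.** Bénéteau, Chalopin, Chepoi and Vaxès [2] compute the edge classes of a median graph in linear time. Brešar, Imrich and Klavžar [3] recognize some subclasses of partial cubes in $O(m\log n)$ time. Cabello [4] studies the problem of testing whether a given subgraph of a given host graph is isometric.

### 1.3 Organization

Section 2 gives definitions and describes the effect of contracting a class. Section 3 shows how to find a large class. Section 4 constructs the labels, and Section 5 tests them and completes the proof. Section 6 concludes.

## 2 Preliminaries

Graphs are finite, simple and undirected, and $d$ denotes shortest path distance. We identify a bitvector with the set of positions of its ones, and write $\triangle$ for symmetric difference and $[j]$ for $\{1,\dots,j\}$.

A *labeling* of a connected graph assigns to each vertex $x$ a finite set $\lambda(x)$ of positive integers, so that the labels at the two ends of each edge differ in exactly one element. This element is the *color* of the edge. Labels need not be distinct. A walk from $x$ to $y$ must use every color in $\lambda(x)\triangle\lambda(y)$, so

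$$d(x,y)\ge|\lambda(x)\triangle\lambda(y)|. \tag{1}$$

The labeling is *isometric* if equality holds for all $x$ and $y$. In that case the labels are distinct, and a shortest path from $x$ to $y$ consists of exactly one edge of each color in $\lambda(x)\triangle\lambda(y)$. The partial cubes are the connected graphs that have an isometric labeling. They are bipartite, since the parity of $|\lambda(x)|$ changes along every edge.

For an edge $uv$ of any connected graph $H$, let

$$S_{uv}=\{x : d(x,u)<d(x,v)\},$$

and let $F_{uv}$ be the set of edges with exactly one end in $S_{uv}$. Note that $uv\in F_{uv}$. Breadth-first searches from $u$ and $v$ find both sets in linear time.

If $F$ is a matching in $H$, the *contraction* $H/F$ is obtained by identifying the two ends of each edge of $F$, deleting the edges of $F$, and merging parallel edges. It is connected and has $|F|$ fewer vertices than $H$. Because $F$ is a matching, each edge outside $F$ keeps two distinct ends and becomes an edge of $H/F$. The contraction can be built in linear time, using a radix sort of the edges to detect duplicates.

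**Lemma 1.** *Let $H$ have an isometric labeling $\lambda$, let $uv$ be an edge of color $c$, and let $F=F_{uv}$.*

*(a) $F$ is the set of all edges of color $c$, and it is a matching.*

*(b) $H/F$ is a partial cube. Contracting $F$ lowers the distance between two vertices by one if exactly one of them is in $S_{uv}$, and otherwise leaves it unchanged.*

**Proof.** (a) The labels of $u$ and $v$ differ only in $c$, so $x\in S_{uv}$ exactly when $\lambda(x)$ and $\lambda(u)$ agree on $c$. Hence $F$ consists of the edges of color $c$. A vertex $x$ is on at most one such edge, because at most one vertex has the label $\lambda(x)\triangle\{c\}$.

(b) Write $x'$ for the image of $x$ in $H/F$. By (a), the rule $\lambda'(x')=\lambda(x)\setminus\{c\}$ gives a well-defined labeling of $H/F$. A shortest path from $x$ to $y$ in $H$ loses only its edge of color $c$, if it has one, and so becomes a walk of length $|\lambda'(x')\triangle\lambda'(y')|$. With (1), this shows that $\lambda'$ is isometric. The distance has dropped by one if $c\in\lambda(x)\triangle\lambda(y)$, that is, if exactly one of $x,y$ is in $S_{uv}$. Otherwise it is unchanged. ∎

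## 3 Finding a large edge class

Fix a root $r$ in a connected graph. Call a neighbor $u$ of $v$ a *parent* of $v$ if $d(u,r)<d(v,r)$.

**Lemma 2.** *If a vertex $v$ of a partial cube has $j$ parents, and $u$ is one of them, then $|F_{uv}|\ge j$.*

**Proof.** Take an isometric labeling. After replacing each label by its symmetric difference with that of $v$, we may assume $\lambda(v)=\emptyset$. Labels then grow, one element at a time, along every shortest path from $v$. In particular, the labels of the parents of $v$ are distinct one-element subsets of $\lambda(r)$.

Let $P$ be a shortest path from $v$ to $r$ that begins with $vu$. Rename the colors so that the parents are $u_1=u,u_2,\dots,u_j$, with $\lambda(u_i)=\{i\}$, and so that the colors $1,\dots,j$ occur on $P$ in this order. (Other colors may occur between them.) Let $y_i$ be the first vertex of $P$ whose label contains $i$. Then

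$$\lambda(y_i)\cap[j]=[i].$$

Since $i\in\lambda(y_i)$, the vertex $u_i$ is closer to $y_i$ than $v$ is, so some shortest path from $v$ to $y_i$ begins with $vu_i$. Since $1\in\lambda(y_i)$, this path has an edge $e_i$ of color $1$. Let $z_i$ be the end of $e_i$ whose label contains $1$. It lies on the path between $u_i$ and $y_i$, inclusive, so

$$\{i\}\subseteq\lambda(z_i)\subseteq\lambda(y_i).$$

Thus the largest element of $\lambda(z_i)\cap[j]$ is $i$. The vertices $z_1,\dots,z_j$ are therefore distinct, and so are the edges $e_1,\dots,e_j$. These edges have the color of $uv$, so they belong to $F_{uv}$ by Lemma 1(a). ∎

## 4 Finding the labels

Let $G$ be a connected graph with $n$ vertices. The algorithm maintains a contracted graph $H$ and an array giving the image $\pi(x)$ in $H$ of each vertex $x$ of $G$. It stores the labels in an $n\times n$ Boolean array. Initially $H=G$, the map $\pi$ is the identity, and all labels are empty. In rounds $i=1,2,\dots$, while $H$ has more than one vertex, it does the following.

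1. Perform a breadth-first search of $H$ from any root. Choose a vertex $v$ with the most parents, and a parent $u$ of $v$.
2. Compute $S=S_{uv}$ and $F=F_{uv}$ in $H$.
3. Reject $G$ unless $F$ is a matching and $n|F|\ge|E(H)|$.
4. For each vertex $x$ of $G$ with $\pi(x)\in S$, add $i$ to $\lambda(x)$.
5. Replace $H$ by $H/F$, and update $\pi$.

**Lemma 3.** *In $O(n^2)$ time, this algorithm either rejects $G$ or returns a labeling of $G$ by subsets of $[n-1]$. If $G$ is a partial cube, it returns an isometric labeling.*

**Proof.** Each round takes $O(n+|E(H)|)$ time. A round that passes step 3 therefore takes $O(n|F|)$ time, and it removes $|F|\ge1$ vertices from $H$. So there are at most $n-1$ such rounds, and together they take $O(n^2)$ time. At most one round fails step 3, and it too takes $O(n^2)$ time.

Suppose that the algorithm does not reject, and let $xy$ be an edge of $G$. As long as $\pi(x)\pi(y)$ is an edge outside $F$, step 4 treats $x$ and $y$ alike, and their images remain adjacent. Since $H$ ends as a single vertex, there is a round $i$ in which $\pi(x)\pi(y)\in F$. In that round exactly one of $x,y$ receives $i$, and afterwards $\pi(x)=\pi(y)$. Hence $\lambda(x)\triangle\lambda(y)=\{i\}$, and $\lambda$ is a labeling.

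Finally, suppose that $H$ is a partial cube at the start of a round. It is bipartite, so each edge joins a vertex to one of its parents. The chosen vertex $v$ thus has at least $|E(H)|/n$ parents. By Lemmas 2 and 1(a) the round passes step 3, and by Lemma 1(b) the next graph is again a partial cube. So a partial cube $G$ is never rejected.

For any vertices $x,y$ of such a $G$, the distance between $\pi(x)$ and $\pi(y)$ starts at $d_G(x,y)$ and ends at zero. By Lemma 1(b), it drops by one in round $i$ if $i\in\lambda(x)\triangle\lambda(y)$, and otherwise stays the same. Therefore $d_G(x,y)=|\lambda(x)\triangle\lambda(y)|$. ∎

## 5 Testing the labels

Let $\lambda$ be any labeling of a connected graph. Let $C(v)$ be the set of colors of the edges at $v$, and define

$$N_v(x)=\bigl|C(v)\cap(\lambda(v)\triangle\lambda(x))\bigr|.$$

**Lemma 4** (after Doignon and Falmagne [7])**.** *The labeling is isometric if and only if $N_v(x)>0$ for all vertices $v\ne x$.*

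**Proof.** If the labeling is isometric and $v\ne x$, then $N_v(x)$ counts the color of the first edge on a shortest path from $v$ to $x$.

Conversely, suppose the condition holds, and fix $x$. Every vertex $v\ne x$ has an edge whose color is in $\lambda(v)\triangle\lambda(x)$, and following that edge lowers the Hamming distance to $\lambda(x)$ by one. We can repeat this step until we reach $x$, which must happen within $|\lambda(v)\triangle\lambda(x)|$ steps. So equality holds in (1). ∎

**Lemma 5.** *Given a labeling of a connected $n$-vertex graph by subsets of $[n-1]$, we can test whether it is isometric in $O(n^2)$ time.*

**Proof.** Compute the sum $w(x)$ of the elements of each label $\lambda(x)$, in $O(n^2)$ total time. The color of an edge $xy$ is then available in constant time, as $|w(x)-w(y)|$. Also compute a spanning tree $T$.

For each vertex $v$, mark $C(v)$ in a Boolean array and traverse $T$ outward from $v$, starting with $N_v(v)=0$. When the traversal passes from $x$ to $y$ along an edge of color $c$, the label changes only in $c$, so

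$$
N_v(y)=
\begin{cases}
N_v(x) & \text{if } c\notin C(v),\\
N_v(x)+1 & \text{if } c\in C(v) \text{ and } c\notin\lambda(v)\triangle\lambda(x),\\
N_v(x)-1 & \text{if } c\in C(v) \text{ and } c\in\lambda(v)\triangle\lambda(x).
\end{cases}
$$

Each update takes constant time. We thus obtain all the counts in $O(n)$ time per vertex $v$, and can apply Lemma 4. ∎

**Theorem 1** (Eppstein [8])**.** *There is a deterministic $O(n^2)$-time algorithm that decides whether a given undirected $n$-vertex graph is a partial cube and, if it is, outputs an isometric labeling.*

**Proof.** Reject the graph if it is disconnected. Otherwise run the algorithm of Lemma 3. If it returns a labeling, apply the test of Lemma 5, and accept with that labeling exactly when the test succeeds. The total time is $O(n^2)$. Every partial cube is accepted, by Lemma 3. Every accepted graph comes with an isometric labeling, and so is a partial cube. ∎

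## 6 Conclusions

Finding one edge class at a time is fast enough for quadratic-time recognition, provided that each class is large and is contracted once found. The choice of class matters. In a hypercube on $n/2$ vertices with a pendant path of $n/2$ edges, contracting the path edges first would take $n/2$ rounds of $\Theta(n\log n)$ time each.

Our test computes a count for every pair of vertices, so it takes quadratic time even when the labels are short. We do not address Eppstein's question [8] of whether partial cubes can be recognized in subquadratic time.

## References

1. F. Aurenhammer and J. Hagauer. Recognizing binary Hamming graphs in $O(n^2\log n)$ time. *Mathematical Systems Theory* 28:387–395, 1995.
2. L. Bénéteau, J. Chalopin, V. Chepoi, and Y. Vaxès. Medians in median graphs and their cube complexes in linear time. arXiv:1907.10398.
3. B. Brešar, W. Imrich, and S. Klavžar. Fast recognition algorithms for classes of partial cubes. *Discrete Applied Mathematics* 131:51–61, 2003.
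4. S. Cabello. Testing whether a subgraph is convex or isometric. arXiv:2502.16193.
5. V. Chepoi. Isometric subgraphs of Hamming graphs and $d$-convexity. *Cybernetics* 24:6–11, 1988.
6. D. Ž. Djoković. Distance-preserving subgraphs of hypercubes. *J. Combinatorial Theory, Ser. B* 14:263–267, 1973.
7. J.-P. Doignon and J.-C. Falmagne. Well-graded families of relations. *Discrete Mathematics* 173:35–44, 1997.
8. D. Eppstein. Recognizing partial cubes in quadratic time. *J. Graph Algorithms and Applications* 15(2):269–293, 2011. arXiv:0705.1025.
9. D. Eppstein and J.-C. Falmagne. Algorithms for media. *Discrete Applied Mathematics* 156:1308–1320, 2008.
10. R. L. Graham and H. O. Pollak. On the addressing problem for loop switching. *Bell System Technical Journal* 50:2495–2519, 1971.
11. W. Imrich and S. Klavžar. A simple $O(mn)$ algorithm for recognizing Hamming graphs. *Bull. Inst. Combin. Appl.* 9:45–56, 1993.
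12. H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7:583–596, 1992.
13. S. Ovchinnikov. Partial cubes: structures, characterizations, and constructions. *Discrete Mathematics* 308:5597–5621, 2008.
14. P. Winkler. Isometric embedding in products of complete graphs. *Discrete Applied Mathematics* 7:221–225, 1984.
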